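\documentclass[11pt]{amsart}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Minimum weights and log-concave distributions]{On the fluctuations of minimum weights in random optimization problems and log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give independent uniform or exponential weights to the elements of a finite set, and consider the minimum weight $M$ of a member of a family of subsets. We show that if a group of symmetries acts transitively on the family, then $M$ has a log-concave density, and so does the vector of weights used by the optimal solution. From this we derive a Bernstein inequality for $M$ with universal constants, and a necessary and sufficient condition for $M$ to be concentrated. These results determine the order of the fluctuations in two problems for which it was unknown. In the axial $d$-dimensional assignment problem the variance of $M$ has order $n^{3-2d}$. For the minimum weight of an $H$-factor of the complete graph, where $H$ is any fixed graph with maximum $1$-density $\gamma$, it has order $n^{1-2/\gamma}$. In both cases, and for the travelling salesman problem, the tails are bounded by Gaussian ones at the scale of the standard deviation.
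\end{abstract}

\maketitle

\section{Introduction}

Random optimization problems ask for the cheapest structure of a given type, such as a matching or a tour, when the costs of its parts are drawn at random. The first question about such a problem is the size of the optimal cost, and the second is the size of its fluctuations. General tools now answer the first question, up to constant factors, for a wide class of problems. The second has been answered only for a few problems with special structure. This paper answers it for several further problems through a connection between symmetry and log-concavity.

We begin with the model. Let $\F$ be a family of $k$-element subsets of a finite set $\Omega$, and let $(w_a)_{a\in\Omega}$ be independent positive weights with a common density, for instance uniform on $(0,1)$ or exponential. The minimum weight and the optimal solution are
\begin{equation}\label{eq:model}
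M=\min_{S\in\F}w(S)\qquad\text{and}\qquad S^*=\operatorname*{arg\,min}_{S\in\F}w(S),\qquad\text{where } w(S)=\sum_{a\in S}w_a .
\end{equation}

Two examples show what is at stake. In the \emph{axial $d$-dimensional assignment problem}, $\Omega=\{1,\dots,n\}^d$, and a solution is a set of $n$ cells no two of which agree in any coordinate. The case $d=2$ is the classical assignment problem. In the \emph{$H$-factor problem}, $\Omega$ is the edge set of the complete graph $K_n$, and a solution consists of vertex-disjoint copies of a fixed graph $H$ that cover all vertices. In both problems the weights used by $S^*$ are typically much smaller than a generic weight. Inequalities that use only the range of the weights therefore give poor bounds. To do better one has to know that $S^*$ rarely uses heavy elements, and this is a statement about an optimizer that has no explicit description.

Earlier work has dealt with this difficulty in three ways. First, for $d=2$ one can show by alternating paths that heavy edges are useless. Talagrand \cite{Tal} proved in this way that the fluctuations are $O((\log n)^2/(\sqrt n\log\log n))$, and Frieze and Sorkin \cite{FS} found the order $(\log n)/n$ of the heaviest edge in the optimal assignment. Second, some problems are exactly solvable. The mean of the optimal assignment tends to $\pi^2/6$ \cite{Ald}, and W\"astlund computed its variance for exponential weights, which has order $1/n$ \cite{Was05}, as well as the limiting cost of the travelling salesman problem \cite{Was10}. Third, one can patch an almost complete solution with fresh randomness. Federico and Larsson Danielsson \cite{FD} used this idea to show that if $H$ contains a cycle, then the minimum weight of an $H$-factor lies within a window of order $L^{3/4}$ around its typical value $L$. Larsson Danielsson \cite{Dan} turned it into a general inequality, and observed that for factor problems it yields concentration only when $L$ grows like a positive power of $n$.

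In addition, Frankston, Kahn, Narayanan and Park \cite{FKNP} proved a general upper bound for $\E M$, which shows that $\E M$ has order $n^{2-d}$ in the axial problem. These works leave open the true order of the fluctuations for $H$-factors with $H\ne K_2$, and for the axial problem with $d\geqslant3$. In the latter case we know of no earlier proof even that $M/\E M\to1$. The cavity method predicts that this problem is in a glassy phase \cite{MMR}, so there is little hope of describing its optimizer.

Our approach needs no such description. Fix a solution $S$. The weights for which $S$ is optimal form a convex cone, and on this cone $M$ is the linear function $w(S)$. If the symmetries of the problem act transitively on $\F$, then conditioning on this cone does not change the law of $M$. Integrating out the weights outside $S$, we find that the weights of the optimal solution have the joint density
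\begin{equation}\label{eq:density}
f(x)=|\F|\,\Big(\prod_{i\in S}p(x_i)\Big)\,\PP\Big(\sum_{i\in S\setminus S'}x_i\leqslant\sum_{a\in S'\setminus S}w_a\ \text{ for all }S'\in\F\Big),
\qquad x\in(0,\infty)^S,
\end{equation}
where $p$ is the density of one weight. We cannot compute the probability in \eqref{eq:density}. But it is nonincreasing in each $x_i$, and it is log-concave by Pr\'ekopa's theorem. These two properties turn out to be enough.

\subsection{Contributions}
Theorem~\ref{thm:lc} establishes the properties of the density \eqref{eq:density}. It implies that $M$ has a log-concave, and hence unimodal, density in every finite instance. It also shows that each weight of the optimal solution has an exponential tail at the scale of its own mean.

Our main result is Theorem~\ref{thm:main}, a Bernstein inequality for $M$. Let $\kappa$ be the size of the smallest orbit of the stabilizer of a solution, acting on the elements of that solution. Then
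\[
\Var M\leqslant \frac{8\,(\E M)^2}{\kappa}\qquad\text{and}\qquad
\PP\big(|M-\E M|\geqslant\varepsilon\,\E M\big)\leqslant 2e^{-\kappa\min(\varepsilon^2,\,\varepsilon)/1400}.
\]
No patching or expansion hypothesis is needed, and $\E M$ may be large or small. Proposition~\ref{prop:lower} gives lower bounds for the variance. Corollary~\ref{cor:criterion} shows that $M$ is concentrated if and only if no single position in the optimal solution carries a positive fraction of the mean.

We then apply these results. Corollary~\ref{cor:axial} shows that $\Var M$ has order $n^{3-2d}$ in the axial problem. It also shows that the heaviest edge of an optimal travelling salesman tour is $O((\log n)/n)$. Theorem~\ref{thm:factor} shows that $\Var M$ has order $n^{1-2/\gamma}$ for $H$-factors, for every $H$. For triangle factors, for example, $\E M$ has order $n^{1/3}$ and the standard deviation has order $n^{-1/6}$, whereas the window in \cite{FD} has order $n^{1/4}$.

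Several ingredients come from elsewhere. Restricting a symmetric measure to a convex fundamental domain is how log-concavity is proved for order statistics and ordered eigenvalues; see Baslingker and Krishnapur \cite{BK}. For monotone log-concave densities on an orthant we use the tail comparison of Bobkov and Nazarov \cite{BN}. We also use a square-root change of variables that underlies a weighted Poincar\'e inequality of Klartag \cite{Kla}, together with Maurey's method \cite{Mau} of deriving deviation bounds from the Pr\'ekopa--Leindler inequality. We prove the versions we need.

\subsection{Organization}
Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:connections} states our assumptions and connects optimal solutions to log-concave distributions. Section~\ref{sec:properties} contains the concentration inequality, the lower bounds and the applications. The longer proofs are in the appendices.

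\section{Background}\label{sec:background}

We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants for all large $n$. These constants may depend on $d$ or $H$.

\begin{defn}[Log-concavity]
A function $f\colon\R^k\to[0,\infty)$ is \emph{log-concave} if $f(\lambda x+(1-\lambda)y)\geqslant f(x)^\lambda f(y)^{1-\lambda}$ for all $x,y\in\R^k$ and $\lambda\in(0,1)$. Functions on $(0,\infty)^k$ are extended by zero. Products of log-concave functions and indicators of convex sets are log-concave, and every log-concave probability density is bounded.
\end{defn}

\begin{thm}[Integrals of log-concave functions]\label{thm:prekopa}
The following statements hold.
\begin{enumerate}
\item[(i)] \textup{(Pr\'ekopa \cite{Pre})} If $g(x,y)$ is log-concave, then so is $x\mapsto\int g(x,y)\,dy$. In particular, the image of a log-concave density under a surjective linear map is a log-concave density.
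\item[(ii)] \textup{(Pr\'ekopa--Leindler \cite{Lei,Pre})} If $g_0,g_1,g$ are nonnegative measurable functions on $\R^k$ with $g(\frac{x+y}2)^2\geqslant g_0(x)g_1(y)$ for all $x,y$, then $(\int g)^2\geqslant\int g_0\int g_1$.
\item[(iii)] \textup{(Fradelizi \cite{Fra})} A log-concave density $f$ on $\R^k$ with mean $m$ satisfies $\sup f\leqslant e^kf(m)$.
\end{enumerate}
\end{thm}

\begin{lem}[Positive random variables]\label{lem:1d}
Let $Y>0$ have density $g$ and finite mean $m$.
\begin{enumerate}
\item[(i)] If $g$ is log-concave, then $\PP(Y>s+t)\leqslant\PP(Y>s)\PP(Y>t)$ for $s,t\geqslant0$, and $\E Y^2\leqslant2m^2$.
\item[(ii)] If $g$ is nonincreasing on $(0,\infty)$, then $g(0+)\geqslant1/(2m)$ and $\Var Y\geqslant m^2/3$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the function $t\mapsto\PP(Y>t)$ is log-concave by Theorem~\ref{thm:prekopa}(i) and equals $1$ at $t=0$, so it is submultiplicative. Integrating over $s,t\geqslant 0$ gives $\E Y^2/2\leqslant m^2$. In (ii), integrate the bound $\PP(Y>t)\geqslant(1-g(0+)t)_+$ to get the first claim. A nonincreasing density is a mixture of uniform densities on intervals $(0,z)$. Hence $Y$ has the law of $UZ$ with $U$ uniform on $(0,1)$ and independent of $Z$, and $\E Y^2=\E Z^2/3\geqslant4m^2/3$.
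\end{proof}

\begin{defn}[Spread families]
A family $\F$ of subsets of $\Omega$ is \emph{$\lambda$-spread} if every $T\subset\Omega$ is contained in at most $\lambda^{-|T|}|\F|$ members of $\F$.
\end{defn}

The next theorem is used only for the order of $\E M$ in the $H$-factor problem.

\begin{thm}[Frankston, Kahn, Narayanan and Park \cite{FKNP}]\label{thm:fknp}
There is a universal constant $C$ such that if $\F$ is a $\lambda$-spread family of $k$-element sets and the weights are independent and uniform on $(0,1)$, then $\E M\leqslant Ck/\lambda$.
\end{thm}

\section{Connections between optimal solutions and log-concave distributions}\label{sec:connections}

\subsection{Set-up}
Let $N=|\Omega|$, and let $\F$ be a nonempty family of $k$-element subsets of $\Omega$ with $k\geqslant1$. We make the following assumptions.
\begin{enumerate}
\item[(A1)] A group $G$ of permutations of $\Omega$ preserves $\F$ and acts transitively on $\F$.
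\item[(A2)] The weights are independent, with a common log-concave density $p$ on $(0,\infty)$.
\item[(A3)] The density $p$ is nonincreasing on $(0,\infty)$, and $p(0+)=1$.
\end{enumerate}
Assumption (A1) says that all solutions are copies of one structure. The condition $p(0+)=1$ only fixes the unit of weight. The uniform and exponential distributions satisfy (A2) and (A3). Since the weights have a density, $S^*$ is almost surely unique.

Fix $S\in\F$ once and for all. Let $X=(X_i)_{i\in S}$ have the law of $(w_i)_{i\in S}$ conditioned on $\{S^*=S\}$, and put
\[
m_i=\E X_i,\qquad b=\max_{i\in S}m_i,\qquad \sigma^2=\sum_{i\in S}m_i^2 .
\]
Thus $m_i$ is the mean weight in position $i$ of the optimal solution. Finally, let $\kappa$ be the size of the smallest orbit of the stabilizer $\{g\in G: gS=S\}$ acting on $S$.

\subsection{Connections to log-concave densities}

\begin{thm}[The law of the optimal weights]\label{thm:lc}
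Suppose that \textup{(A1)} and \textup{(A2)} hold.
\begin{enumerate}
\item[(i)] \textup{(Log-concavity)} The unordered collection $(w_a)_{a\in S^*}$ has the same law as the unordered collection $(X_i)_{i\in S}$. The vector $X$ has the density \eqref{eq:density}, which is log-concave. In particular, $M$ has the law of $\sum_iX_i$ and has a log-concave density.
\item[(ii)] \textup{(Symmetry)} We have $b\leqslant \E M/\kappa$ and $\sigma^2\leqslant b\,\E M\leqslant(\E M)^2/\kappa$.
\end{enumerate}
Suppose that \textup{(A3)} also holds.
\begin{enumerate}
\item[(iii)] \textup{(Monotonicity)} The density $f$ is nonincreasing in each coordinate on $(0,\infty)^S$, and $\sup f=|\F|$.
\item[(iv)] \textup{(Size of the weights)} We have
\[
e^{-1}|\F|^{-1/k}\leqslant\Big(\prod_{i\in S}m_i\Big)^{1/k}\leqslant e\,|\F|^{-1/k}.
\]
In particular, if $\kappa=k$, then $e^{-1}k|\F|^{-1/k}\leqslant\E M\leqslant e\,k|\F|^{-1/k}$.
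\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:lc}.
\end{proof}

\begin{rem}
For $\kappa=k$, the order of $\E M$ in (iv) can also be obtained from Theorem~\ref{thm:fknp}. The proof here is different and gives explicit constants.
\end{rem}

We illustrate the theorem with two examples, both with exponential weights.

\begin{example}[Independent minima]\label{ex:blocks}
Split $\Omega$ into $k$ classes of size $L$, and let a solution contain one element of each class. Then $\kappa=k$, and the $X_i$ are independent exponential variables with mean $1/L=|\F|^{-1/k}$. The variable $M$ has a gamma distribution with variance $\sigma^2=(\E M)^2/\kappa$. Its upper tail is Gaussian for deviations up to order $\sigma^2/b$, and exponential at scale $b$ beyond that.
\end{example}

\begin{example}[A family with two orbits]
Let a solution of the first type consist of one fixed element $a$ and one element from each of $k-1$ classes of size $k^2$. Let a solution of the second type consist of one element from each of $k$ further classes of size $k$. As $k\to\infty$, the best weight of the first type tends to $w_a$, and that of the second type tends to $1$. So $M$ converges in law to $\min(w_a,1)$. This limit has an atom but is not constant, and so it is not a limit of log-concave laws. Hence (A1) cannot be dropped from Theorem~\ref{thm:lc}(i).
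\end{example}

\subsection{Connections to exponential moments}
The next proposition converts monotonicity and log-concavity into two estimates. The first compares $X$ with independent exponential variables, and is due to Bobkov and Nazarov \cite{BN}. It loses a factor $2$ in the means, so it cannot give concentration around the mean. The second is exact to first order in $\theta$.

\begin{prop}[Exponential moments]\label{prop:moments}
Let $X$ be a random vector in $(0,\infty)^S$ whose density is log-concave and nonincreasing in each coordinate. Let $m_i=\E X_i$ and $\theta\in[0,\infty)^S$.
\begin{enumerate}
\item[(i)] We have $\PP(X_i>t)\leqslant e^{-t/(2m_i)}$ for all $i$ and $t\geqslant0$. If $2m_i\theta_i<1$ for all $i$, then
\[
\E\exp\Big(\sum_i\theta_iX_i\Big)\leqslant\prod_i(1-2m_i\theta_i)^{-1}.
\]
\item[(ii)] We have
\begin{equation}\label{eq:key}
\E\exp\Big(\sum_i\big(\theta_iX_i-4\theta_i^2X_i^2\big)\Big)\cdot\E\exp\Big(-\sum_i\theta_iX_i\Big)\leqslant1 .
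\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix~\ref{app:moments}.
\end{proof}

\section{Properties of minimum weights}\label{sec:properties}

Throughout this section the weights satisfy (A2) and (A3).

\subsection{Concentration properties}

\begin{thm}[Bernstein inequality]\label{thm:main}
Suppose that \textup{(A1)--(A3)} hold, and let $u>0$.
\begin{enumerate}
\item[(i)] \textup{(Variance)} $\Var M\leqslant8\sigma^2\leqslant 8(\E M)^2/\kappa$.
\item[(ii)] \textup{(Lower tail)} $\PP\big(M\leqslant\E M-\sigma\sqrt{32u}\big)\leqslant e^{-u}$.
\item[(iii)] \textup{(Upper tail)} $\PP\big(M\geqslant\E M+29\sigma\sqrt u+8bu\big)\leqslant e^{-u}$.
\item[(iv)] \textup{(Heaviest element)} $\PP\big(\max_{a\in S^*}w_a>2b(\log k+u)\big)\leqslant e^{-u}$.
\end{enumerate}
In particular, for every $\varepsilon>0$,
\begin{equation}\label{eq:relative}
\PP\big(|M-\E M|\geqslant\varepsilon\,\E M\big)\leqslant2\exp\Big(-\frac{\kappa\min(\varepsilon^2,\varepsilon)}{1400}\Big).
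\end{equation}
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rem}
Example~\ref{ex:blocks} shows that (i), (iii) and (iv) are optimal up to the values of the constants.
\end{rem}

\subsection{Lower bounds and limit properties}
To bound the variance from below, we correlate $M$ with a count of light configurations. Given $u>0$, call a set $K\subset\Omega$ \emph{light} if $w_a\leqslant u$ for all $a\in K$.

\begin{prop}[Lower bounds for the variance]\label{prop:lower}
Suppose that \textup{(A1)--(A3)} hold.
\begin{enumerate}
\item[(i)] We have $\Var M\geqslant b^2/3$.
\item[(ii)] Let $\K$ be a nonempty family of $r$-element subsets of $\Omega$, and let $0<u\leqslant1/2$. Let $Z$ be the number of light members of $\K$, and let $Y$ be the sum of $w(K)$ over the light $K\in\K$ contained in $S^*$. Then
\[
\Var M\geqslant\frac{(\E Y)^2}{4r^2\Var Z}.
\]
\item[(iii)] If $b\leqslant1/8$, then $\Var M\geqslant(\E M)^2/(64Nb)$.
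\end{enumerate}
\end{prop}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{cor}[Criterion for concentration]\label{cor:criterion}
Along any sequence of problems satisfying \textup{(A1)--(A3)}, we have $M/\E M\to1$ in probability if and only if $b/\E M\to0$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:lc}(ii), Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:lower}(i) give
\[
\frac13\Big(\frac b{\E M}\Big)^2\leqslant\Var\Big(\frac M{\E M}\Big)\leqslant\frac{8b}{\E M}.
\]
By Markov's inequality and Lemma~\ref{lem:1d}(i), $\PP(M>2j\,\E M)\leqslant2^{-j}$ for every integer $j\geqslant1$. So the variables $(M/\E M)^2$ are uniformly integrable, and $M/\E M\to1$ in probability exactly when its variance tends to zero.
\end{proof}

\begin{rem}
A log-concave density on $\R$ is bounded by the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}. Hence $M$ falls in any given interval of length $\delta\sqrt{\Var M}$ with probability at most $\delta$. Our lower bounds for the variance are therefore lower bounds for the typical fluctuations, and are not caused by rare events.
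\end{rem}

\subsection{Assignments, tours and factors}

\begin{cor}[Assignments and tours]\label{cor:axial}
The following statements hold.
\begin{enumerate}
\item[(i)] In the axial $d$-dimensional assignment problem with $d\geqslant2$,
\[
e^{-1}\,n\,(n!)^{-(d-1)/n}\leqslant\E M\leqslant e\,n\,(n!)^{-(d-1)/n}\qquad\text{and}\qquad\Var M\asymp n^{3-2d}.
\]
Inequality \eqref{eq:relative} holds with $\kappa=n$.
\item[(ii)] In the symmetric and the asymmetric travelling salesman problem on $n\geqslant3$ vertices, $\E M\asymp1$ and $\Var M\asymp1/n$. Inequality \eqref{eq:relative} holds with $\kappa=n$. With probability at least $1-e^{-u}$, every edge of the optimal tour has weight at most $2(\E M)(\log n+u)/n$.
\item[(iii)] If $\F$ consists of the copies in $K_n$ of a vertex-transitive graph with $n$ vertices and at least one edge, then \eqref{eq:relative} holds with $\kappa$ replaced by $n/2$.
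\end{enumerate}
In each case $M$ has a log-concave density.
\end{cor}

\begin{proof}
In (i), let $G$ permute the values of each coordinate separately. It acts transitively on the $(n!)^{d-1}$ solutions. The stabilizer of the diagonal acts transitively on the diagonal, so $\kappa=k=n$. Theorem~\ref{thm:lc}(iv) gives the bounds for $\E M$, and so $\E M\asymp n^{2-d}$. Since $b=\E M/n\to0$ and $N=n^d$, Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:lower}(iii) give, for large $n$,
\[
\frac{n\,\E M}{64\,n^d}\leqslant\Var M\leqslant\frac{8(\E M)^2}{n}.
\]
Both sides have order $n^{3-2d}$.

In (ii), let $G$ permute the vertices. Rotations act transitively on the edges of a tour, so $\kappa=k=n$. There are $(n-1)!/2$ or $(n-1)!$ tours, and $N\asymp n^2$. The argument for (i) applies, and the last claim is Theorem~\ref{thm:main}(iv).

In (iii), each orbit of edges under the automorphism group covers every vertex, and so has at least $n/2$ elements.
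\end{proof}

For a graph $H$ with at least one edge, its \emph{maximum $1$-density} is
\[
\gamma=\max_{H'}\frac{e(H')}{v(H')-1}\geqslant1,
\]
where $H'$ ranges over the subgraphs of $H$ with at least two vertices, and $e(H')$ and $v(H')$ count its edges and vertices.

\begin{thm}[Minimum-weight factors]\label{thm:factor}
Let $H$ be a graph with $h$ vertices and at least one edge, let $h$ divide $n$, and let $M$ be the minimum weight of an $H$-factor of $K_n$. Then $M$ has a log-concave density, inequality \eqref{eq:relative} holds with $\kappa$ replaced by $n/h$, and
\[
\E M\asymp n^{1-1/\gamma},\qquad\Var M\asymp n^{1-2/\gamma}.
\]
With probability tending to one, every edge of the optimal factor has weight $O(n^{-1/\gamma}\log n)$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:factor}.
\end{proof}

\begin{rem}
The order of $\E M$ in Theorem~\ref{thm:factor} is known \cite{FD,FKNP}. For the classical assignment problem with exponential weights, the variance formula in \cite{Was05} is more precise than Corollary~\ref{cor:axial}(i).
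\end{rem}

\section{Conclusion}

We showed that when all solutions of a random optimization problem are copies of one structure, the weights of the optimal solution have a monotone log-concave density. This gave a Bernstein inequality with universal constants and a criterion for concentration. It also gave the order of the fluctuations in the axial assignment problem in every dimension and in the $H$-factor problem for every $H$.

The results depend on transitivity, and they do not apply as they stand to families with many orbits, such as Latin squares. We have not proved a central limit theorem, or the convergence of the rescaled means. For the graphs in Corollary~\ref{cor:axial}(iii) we do not claim that the upper bound has the right order.

\appendix

\section{Proof of Theorem~\ref{thm:lc}}\label{app:lc}

Proof of (i): For $g\in G$, the weights $w'_a=w_{g(a)}$ have the same joint law as $w$, and $w'(S')=w(gS')$ for every $S'\in\F$. So $gS$ is optimal for $w$ exactly when $S$ is optimal for $w'$. It follows that $\PP(S^*=gS)=\PP(S^*=S)$, and that
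\begin{equation}\label{eq:transport}
\text{conditionally on }\{S^*=gS\},\text{ the vector }(w_{g(i)})_{i\in S}\text{ has the law of }X.
\end{equation}
Every member of $\F$ has the form $gS$ by (A1). Hence $\PP(S^*=S)=1/|\F|$, and the first claim follows from \eqref{eq:transport}.

Up to a null set, the event $\{S^*=S\}$ is the convex cone
\[
C=\Big\{w:\ \sum_{i\in S\setminus S'}w_i\leqslant\sum_{a\in S'\setminus S}w_a\ \text{ for all }S'\in\F\Big\}.
\]
Conditioned on this event, $w$ has the density $|\F|\one_C(w)\prod_ap(w_a)$, which is log-concave by (A2). Integrating out the coordinates outside $S$ gives \eqref{eq:density}. By Theorem~\ref{thm:prekopa}(i), $f$ is log-concave, and so is the density of $\sum_iX_i$.

Proof of (ii): If $gS=S$, then \eqref{eq:transport} gives $m_{g(i)}=m_i$. So the value $b$ is taken at least $\kappa$ times, and $\kappa b\leqslant\sum_im_i=\E M$. Moreover $\sigma^2\leqslant b\sum_im_i$.

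Proof of (iii): Each factor $p(x_i)$ is nonincreasing and at most $1$. The event in \eqref{eq:density} shrinks when a coordinate of $x$ increases. This proves monotonicity and $f\leqslant|\F|$. Every $S'\ne S$ contains an element outside $S$, whose weight is positive. So the probability in \eqref{eq:density} tends to $1$ as $x\to0$, and $f(x)\to|\F|$.

Proof of (iv): Let $m=(m_i)_{i\in S}$. By (iii) and Theorem~\ref{thm:prekopa}(iii), we have $f\geqslant f(m)\geqslant e^{-k}|\F|$ on the box $\prod_i(0,m_i)$. Since $f$ integrates to one, $e^{-k}|\F|\prod_im_i\leqslant1$. For the other inequality, the relative entropy of $f$ with respect to the density $\prod_im_i^{-1}e^{-x_i/m_i}$ is nonnegative. Therefore
\[
0\leqslant\E\log f(X)+\sum_i(\log m_i+1)\leqslant\log|\F|+k+\sum_i\log m_i .
\]
If $\kappa=k$, then all the $m_i$ equal $\E M/k$. \qed

\section{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

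Let $f$ denote the density of $X$.

Proof of (i): For $t\in[0,\infty)^S$, let $\Psi(t)=\PP(X_i>t_i\text{ for all }i)$. Then $\Psi(0)=1$, and $\Psi$ is log-concave by Theorem~\ref{thm:prekopa}(i). The density $g_i$ of $X_i$ is nonincreasing. The two-dimensional marginals of $f$ are log-concave, hence bounded. The Bonferroni inequalities therefore give
\[
\Psi(st)=1-s\sum_ig_i(0+)t_i+o(s)\qquad\text{as }s\downarrow0 .
\]
The concave function $s\mapsto\log\Psi(st)$ lies below its tangent at $0$. By Lemma~\ref{lem:1d}(ii),
\begin{equation}\label{eq:orthant}
\Psi(t)\leqslant\exp\Big(-\sum_ig_i(0+)t_i\Big)\leqslant\prod_ie^{-t_i/(2m_i)} .
\end{equation}
This contains the first claim. Now write $e^{\theta_iX_i}=1+\int_0^\infty\theta_ie^{\theta_it_i}\one\{X_i>t_i\}\,dt_i$, expand the product over $i$, and apply \eqref{eq:orthant} to each term. This yields
\[
\E\prod_ie^{\theta_iX_i}\leqslant\prod_i\Big(1+\int_0^\infty\theta_ie^{\theta_it-t/(2m_i)}\,dt\Big)=\prod_i(1-2m_i\theta_i)^{-1}.
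\]

Proof of (ii): We proceed in three steps.

Step 1. For $y\in(0,\infty)^S$, write $y^2=(y_i^2)_{i\in S}$. The vector $(\sqrt{X_i})_{i\in S}$ has the density $q(y)=f(y^2)\prod_i(2y_i)$. Given $y,z\in(0,\infty)^S$, put
\[
\xi=\frac{y+z}2\qquad\text{and}\qquad\rho_i=\frac{y_i-z_i}{y_i+z_i}.
\]
Since $\xi_i^2\leqslant(y_i^2+z_i^2)/2$, monotonicity and then log-concavity give
\[
f(\xi^2)^2\geqslant f\Big(\frac{y^2+z^2}2\Big)^2\geqslant f(y^2)f(z^2).
\]
Also $\xi_i^2=y_iz_i/(1-\rho_i^2)\geqslant y_iz_ie^{\rho_i^2}$. Hence
\begin{equation}\label{eq:gain}
q(\xi)^2\geqslant q(y)\,q(z)\exp\Big(\sum_i\rho_i^2\Big).
\end{equation}

Step 2. We claim that
\begin{equation}\label{eq:cost}
\theta_i(y_i^2-z_i^2)\leqslant\rho_i^2+4\theta_i^2y_i^4 .
\end{equation}
This is clear if $y_i<z_i$. Otherwise $y_i^2-z_i^2=\rho_i(y_i+z_i)^2\leqslant4\rho_iy_i^2$, and \eqref{eq:cost} follows from $(\rho_i-2\theta_iy_i^2)^2\geqslant0$.

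Step 3. Define
\[
g_0(y)=q(y)\exp\Big(\sum_i\big(\theta_iy_i^2-4\theta_i^2y_i^4\big)\Big),\qquad g_1(z)=q(z)\exp\Big(-\sum_i\theta_iz_i^2\Big).
\]
By \eqref{eq:gain} and \eqref{eq:cost}, $g_0(y)g_1(z)\leqslant q(\frac{y+z}2)^2$. Theorem~\ref{thm:prekopa}(ii) gives $\int g_0\int g_1\leqslant1$, which is \eqref{eq:key}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

By Theorem~\ref{thm:lc}, we may take $M=\sum_iX_i$, and Proposition~\ref{prop:moments} applies to $X$. Put $Q=\sum_iX_i^2$. Each $X_i$ has a log-concave density, so $\E Q\leqslant2\sigma^2$ by Lemma~\ref{lem:1d}(i).

Proof of (i): Take all $\theta_i$ equal to $\theta$ in \eqref{eq:key}, so that
\begin{equation}\label{eq:equal}
\log\E e^{\theta M-4\theta^2Q}+\log\E e^{-\theta M}\leqslant0 .
\end{equation}
Since $M$ has a finite exponential moment and $Q\leqslant M^2$, we may expand as $\theta\downarrow0$. The terms of first order cancel, and the left side equals $\theta^2(\Var M-4\E Q)+o(\theta^2)$. Hence $\Var M\leqslant4\E Q\leqslant8\sigma^2$. The last inequality in (i) comes from Theorem~\ref{thm:lc}(ii).

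Proof of (ii): Jensen's inequality, applied to the first term of \eqref{eq:equal}, gives
\[
\log\E e^{-\theta(M-\E M)}\leqslant4\theta^2\E Q\leqslant8\theta^2\sigma^2\qquad\text{for all }\theta\geqslant0.
\]
By Markov's inequality, $\PP(M\leqslant\E M-t)\leqslant e^{-t^2/(32\sigma^2)}$ for $t\geqslant0$.

Proof of (iii): Let $t>0$ and $A=\{M\geqslant\E M+t\}$. We may assume that $\PP(A)=e^{-L}$ with $0<L<\infty$. It suffices to prove that
\begin{equation}\label{eq:goal}
t\leqslant29\sigma\sqrt L+8bL,
\end{equation}
because the choice $t=29\sigma\sqrt u+8bu$ then forces $L\geqslant u$.

Step 1. Write $\E_A$ for expectation conditioned on $A$, and put $a_i=\E_AX_i$. Then $t\leqslant\sum_i(a_i-m_i)$. The event $A$ is a half-space, so the conditional density of $X$ is again log-concave. By Lemma~\ref{lem:1d}(i),
\begin{equation}\label{eq:cond2}
\E_AX_i^2\leqslant2a_i^2 .
\end{equation}
By Jensen's inequality, every integrable function $\varphi$ of $X$ satisfies
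\begin{equation}\label{eq:change}
\E_A\varphi\leqslant\log\E_Ae^{\varphi}\leqslant L+\log\E e^{\varphi}.
\end{equation}
We treat the set $B=\{i: a_i>5m_i\}$ and its complement separately.

Step 2. Take $\varphi=\sum_{i\in B}X_i/(4b)$. We have $m_i/(2b)\leqslant1/2$, and $-\log(1-s)\leqslant2s\log2$ for $0\leqslant s\leqslant1/2$. So Proposition~\ref{prop:moments}(i) gives $\log\E e^\varphi\leqslant(\log2)\sum_{i\in B}m_i/b$. Since $4\log2<3$, inequality \eqref{eq:change} yields $\sum_{i\in B}(a_i-3m_i)\leqslant4bL$. For $i\in B$ we have $a_i-m_i\leqslant2(a_i-3m_i)$. Hence
\[
\sum_{i\in B}(a_i-m_i)\leqslant8bL .
\]

Step 3. Let $\theta>0$, and take $\varphi=\sum_{i\notin B}\big(\theta(X_i-m_i)-4\theta^2X_i^2\big)$. Use \eqref{eq:key} with $\theta_i=\theta\one\{i\notin B\}$, and apply Jensen's inequality to its second factor. This shows that $\E e^\varphi\leqslant1$. By \eqref{eq:change} and \eqref{eq:cond2},
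\[
\theta\sum_{i\notin B}(a_i-m_i)\leqslant L+8\theta^2\sum_{i\notin B}a_i^2\leqslant L+200\,\theta^2\sigma^2 .
\]
The choice $\theta=\sqrt{L/(200\sigma^2)}$ gives $\sum_{i\notin B}(a_i-m_i)\leqslant\sigma\sqrt{800L}\leqslant29\sigma\sqrt L$. Together with Step 2, this proves \eqref{eq:goal}.

Proof of (iv): By Theorem~\ref{thm:lc}(i) and Proposition~\ref{prop:moments}(i),
\[
\PP\Big(\max_{a\in S^*}w_a>t\Big)\leqslant\sum_i\PP(X_i>t)\leqslant ke^{-t/(2b)}.
\]

Proof of \eqref{eq:relative}: Recall that $\sigma\leqslant\E M/\sqrt\kappa$ and $b\leqslant\E M/\kappa$. By (ii), the lower deviation has probability at most $e^{-\kappa\varepsilon^2/32}$. For the upper deviation, \eqref{eq:goal} with $t=\varepsilon\,\E M$ gives
\[
\varepsilon\leqslant29\sqrt{L/\kappa}+8L/\kappa\leqslant37\max\big(\sqrt{L/\kappa},\,L/\kappa\big).
\]
Thus $L\geqslant\kappa\min(\varepsilon^2,\varepsilon)/37^2$, and $37^2<1400$. \qed

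\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Proof of (i): Take $M=\sum_jX_j$, choose $i$ with $m_i=b$, and let $\mathcal G$ be generated by $(X_j)_{j\ne i}$. Given $\mathcal G$, the variable $X_i$ has a nonincreasing density on $(0,\infty)$. By Lemma~\ref{lem:1d}(ii) and Jensen's inequality,
\[
\Var M\geqslant\E\Var(X_i\mid\mathcal G)\geqslant\tfrac13\E\big[\E(X_i\mid\mathcal G)^2\big]\geqslant\tfrac13b^2 .
\]

Proof of (ii): Let $F$ be the distribution function of a weight. By (A3), we have $tp(t)\leqslant F(t)\leqslant t$ for $t>0$.

Step 1. Fix $a\in\Omega$, and let $\mathcal G_a$ be generated by the other weights. Define
\[
\alpha=\min_{S'\in\F,\ a\notin S'}w(S')-\min_{S'\in\F,\ a\in S'}w(S'\setminus\{a\}),
\]
where an empty minimum is $+\infty$. Then $\alpha$ is $\mathcal G_a$-measurable, and almost surely $a\in S^*$ if and only if $w_a<\alpha$. Moreover,
\[
M=M|_{w_a=0}+\int_0^\infty\one\{t<\alpha\}\one\{w_a>t\}\,dt .
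\]
The covariance of $\one\{w_a>t\}$ and $\one\{w_a>u\}$ is nonnegative. For $t\leqslant u$ it equals $F(t)(1-F(u))$, which is at least $tp(t)/2$. Therefore
\begin{equation}\label{eq:onecov}
-\Cov\big(M,\one\{w_a\leqslant u\}\mid\mathcal G_a\big)\geqslant\frac12\int_0^u\one\{t<\alpha\}\,t\,p(t)\,dt=\frac12\,\E\big[w_a\one\{w_a\leqslant u,\ a\in S^*\}\mid\mathcal G_a\big].
\end{equation}

Step 2. Let $K\in\K$ and $a\in K$, and let $I_K$ be the indicator that $K$ is light. Then
\[
\Cov(M,I_K)=\E\Cov(M,I_K\mid\mathcal G_a)+\Cov\big(\E(M\mid\mathcal G_a),\E(I_K\mid\mathcal G_a)\big).
\]
The last term is the covariance of a nondecreasing and a nonincreasing function of independent variables. It is nonpositive by Harris' inequality \cite{Har}. Multiplying \eqref{eq:onecov} by the $\mathcal G_a$-measurable indicator that $K\setminus\{a\}$ is light, we obtain
\[
-\Cov(M,I_K)\geqslant\tfrac12\,\E\big[w_aI_K\one\{a\in S^*\}\big]\geqslant\tfrac12\,\E\big[w_aI_K\one\{K\subset S^*\}\big].
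\]
Average over $a\in K$ and sum over $K\in\K$ to get $-\Cov(M,Z)\geqslant\E Y/(2r)$. The Cauchy--Schwarz inequality completes the proof.

Proof of (iii): Apply (ii) to the family of all singletons, with $u=4b$. Then $\Var Z\leqslant NF(u)\leqslant4Nb$. By Lemma~\ref{lem:1d}(i), $\E[X_i\one\{X_i>u\}]\leqslant2m_i^2/u\leqslant m_i/2$. Hence $\E Y=\sum_i\E[X_i\one\{X_i\leqslant u\}]\geqslant\E M/2$, and the claim follows. \qed

\section{Proof of Theorem~\ref{thm:factor}}\label{app:factor}

Let $\F$ be the family of edge sets of $H$-factors. The symmetric group on the vertices acts transitively on $\F$, so (A1) holds. The stabilizer of $S$ permutes the $n/h$ copies of $H$ in $S$ transitively, so $\kappa\geqslant n/h$. Theorems~\ref{thm:lc} and~\ref{thm:main} now give the log-concavity and the concentration inequality. For the remaining claims, put $\ell=n^{-1/\gamma}$ and let $n$ be large. Constants depend only on $H$.

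Step 1. We show that $\E M=O(n\ell)$. Let $T$ be a nonempty edge set contained in some $H$-factor, and suppose that it spans $s$ vertices and has $c$ components. Each component is isomorphic to a subgraph of $H$, so $|T|\leqslant\gamma(s-c)$. Also $s\leqslant2(s-c)$.

A uniformly random member of $\F$ is the image of $S$ under a random permutation of the vertices. If it contains $T$, then the preimage of each component of $T$ lies within one copy of $H$ in $S$. This has probability at most
\[
\frac{n^ch^{s-c}}{n(n-1)\cdots(n-s+1)}\leqslant\frac{n^ch^{s-c}}{(n/e)^s}\leqslant\Big(\frac{e^2h}n\Big)^{s-c}\leqslant\Big(\frac{e^2h}n\Big)^{|T|/\gamma}.
\]
So $\F$ is $(n/(e^2h))^{1/\gamma}$-spread. By Theorem~\ref{thm:fknp}, the minimum weight $M_0$ for uniform weights $(U_a)$ satisfies $\E M_0=O(n\ell)$.

For a general density $p$, take $w_a=F^{-1}(U_a)$. The function $1-F$ is log-concave with slope $-1$ at $0$, so $1-F(t)\leqslant e^{-t}$. It follows that $w_a\leqslant2U_a$ whenever $U_a\leqslant1/2$. Apply Theorems~\ref{thm:lc}(ii) and~\ref{thm:main} to the uniform weights. With probability tending to one, their optimal factor uses only weights below $1/2$, and $M_0\leqslant2\E M_0$. On this event $M\leqslant4\E M_0$. Since $M/\E M\to1$ in probability, $\E M=O(n\ell)$.

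By Theorem~\ref{thm:lc}(ii), there is now a constant $C_1$ such that $b\leqslant C_1\ell$. Theorem~\ref{thm:main}(i) gives $\Var M=O(n\ell^2)$, and Theorem~\ref{thm:main}(iv) gives the bound for the heaviest edge.

Step 2. We bound $\E M$ and $\E Y$ from below. Let $H'\subset H$ attain the maximum in the definition of $\gamma$. It has no isolated vertices. Write $r=e(H')$ and $v=v(H')$, so that $n^v\ell^r=n$. Let $\K$ be the family of edge sets of copies of $H'$ in $K_n$. Then $|\K|\leqslant n^v$, and every $H$-factor contains $n/h$ disjoint members of $\K$.

Put $\delta=1/(4h)$. The expected number of $K\in\K$ with $w(K)\leqslant\delta\ell$ is at most $n^v(\delta\ell)^r\leqslant n/(4h)$. Hence $\E M\geqslant\delta\ell\cdot3n/(4h)$, which completes the proof that $\E M\asymp n\ell$.

Now take $u=2C_1\ell\log(2r)$, which is at most $1/2$ for large $n$. By Proposition~\ref{prop:moments}(i), every $K\in\K$ contained in $S$ satisfies
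\[
\PP\Big(\max_{i\in K}X_i>u\Big)\leqslant re^{-u/(2b)}\leqslant\tfrac12 .
\]
By \eqref{eq:transport}, the expected number of light members of $\K$ contained in $S^*$ is therefore at least $n/(2h)$. Discarding those of weight at most $\delta\ell$, we get
\[
\E Y\geqslant\delta\ell\cdot\frac n{4h}.
\]

Step 3. We bound $\Var Z$ from above. Indicators of edge-disjoint members of $\K$ are independent. So $\Var Z$ is at most the sum of $u^{|K\cup K'|}$ over ordered pairs $K,K'\in\K$ with a common edge. Consider the pairs that have $j\geqslant 1$ common edges, spanning $s$ vertices. The common edges form a copy of a subgraph of $H$, so $j\leqslant\gamma(s-1)$. There are $O(n^{2v-s})$ such pairs, and they contribute
\[
O\big(n^{2v-s}\ell^{2r-j}\big)=O\big(n^{2-s+j/\gamma}\big)=O(n).
\]
There are boundedly many values of $(j,s)$, so $\Var Z=O(n)$. Proposition~\ref{prop:lower}(ii) and Step 2 now show that $\Var M$ is at least a positive constant times $(n\ell)^2/n=n^{1-2/\gamma}$. \qed

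\end{document}
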